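\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\s{\sigma}
\def\ti{\tilde}
\def\ol{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Torsion at zero and infinity]{Reidemeister torsion at zero and infinity and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl showed that the degree of Reidemeister torsion over a skew Laurent polynomial ring bounds the Thurston norm from below, and determines it for fibered classes. We give a short proof. A dual surface $S$ singles out two bases of the twisted chain complex. In one of them the torsion has no pole at $t=0$, in the other it has no pole at $t=\infty$, and the two torsions differ by the factor $t^{d\chi(S)}$. We also give short proofs of the accompanying product formula and monotonicity theorem.
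\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be a skew field with an automorphism $\gamma$. We write $R=\K_\gamma[t^{\pm1}]$ for the ring of Laurent polynomials with $ta=\gamma(a)t$, $a\in\K$. This is a principal ideal domain, and its quotient skew field $Q$ is flat over it. The degree of a non--zero Laurent polynomial is its highest exponent minus its lowest exponent. It extends to a homomorphism $\deg\colon Q^\times\to\Z$.

Let $X$ be a finite connected CW--complex with fundamental group $\pi$, acting on the right on the universal cover $\ti X$. A representation $\a\colon\pi\to\GL(R,d)$ gives the complex $C_*(X;R^d)=C_*(\ti X)\otimes_{\Z[\pi]}R^d$ of right $R$--modules. If $H_i(X;R^d)\cong\bigoplus_jR/p_{ij}R$, then the $i$--th Alexander polynomial is $\Delta_i^\a=\prod_jp_{ij}$. By flatness, $\Delta_i^\a\ne0$ if and only if $H_i(X;Q^d)=0$. When all the groups $H_i(X;Q^d)$ vanish, the Reidemeister torsion $\tau(X,\a)$ is defined. Given $\phi\in H^1(X;\Z)=\operatorname{Hom}(\pi,\Z)$, we call $\a$ \emph{$\phi$--compatible} if $\a(g)\in\GL(\K,d)\,t^{\phi(g)}$ for all $g\in\pi$.

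All 3--manifolds are compact, connected and orientable, unless they arise by cutting or covering. For a surface $S$ with components $S_i$ put $\chi_-(S)=\sum_i\max\{0,-\chi(S_i)\}$. The Thurston norm $\|\phi\|_T$ is the least value of $\chi_-$ on properly embedded surfaces dual to $\phi$. Our purpose is to give a simple proof of the following result, \cite[Theorem~1.2]{Fr07}, which unifies bounds of McMullen \cite{Mc02}, Cochran \cite{Co04}, Harvey \cite{Ha05}, Turaev \cite{Tu02} and Friedl--Kim \cite{FK06}.

\begin{theorem}\label{main}
Let $M$ be a 3--manifold with empty or toroidal boundary, let $\phi\in H^1(M;\Z)$ be non--zero and let $\a\colon\pi_1(M)\to\GL(R,d)$ be $\phi$--compatible. Then $\tau(M,\a)$ is defined if and only if $\Delta_1^\a\neq0$, and in that case
\[ \|\phi\|_T\ \geq\ \tfrac1d\deg\tau(M,\a). \]
If $(M,\phi)$ fibers over $S^1$, then $\tau(M,\a)$ is defined and
\[ \|\phi\|_T=\max\{0,\tfrac1d\deg\tau(M,\a)\}. \]
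\end{theorem}

The hypothesis $\phi\ne0$ is made in the proof in \cite{Fr07}. For $\phi=0$ the inequality reads $0\geq0$, and the first assertion fails for $M=S^3$.

The original proof expresses the torsion through Alexander polynomials and then adapts the Mayer--Vietoris argument of \cite{FK06}. The shortest earlier proof known to us is in \cite{Fr14}. It is written for commutative coefficients and primitive classes, with the remark that it adapts to Theorem~\ref{main}. It computes the torsion from a single choice of minors of the boundary matrices, which has to control the lowest and the highest term at once. To make this possible, it uses Turaev's weighted surfaces with connected complement \cite[Section~1]{Tu02} and builds a special cell structure around them. The fibered case is a separate calculation.

We estimate the two ends of the torsion separately, so the minors may be chosen separately, and their existence is then plain linear algebra. Any triangulation in which the surface is a subcomplex will do. We need no weighted surfaces, Mayer--Vietoris sequence, twisted duality or comparison with Alexander polynomials. Closed and bounded manifolds, divisible classes, and spheres and disks are all treated together. The inequality and the fibered case are read off from one identity, equation~\eqref{eq:key}.

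Several ingredients are known. Lemma~\ref{lem:minors} is a case of Turaev's formula \cite[Theorem~2.2]{Tu01}, also used in \cite{Fr07,Fr14}. Discarding null--homologous components in order to kill relative $H_0$ and $H_3$ is a step in the work of Agol and Dunfield on homology products \cite[Section~3]{AD15}. For commutative fields the criterion for equality in Proposition~\ref{prop:surface} is essentially that of \cite{FK13,AD15}. Expanding the torsion at $t=0$ is the point of view of Morse--Novikov theory (cf.\ \cite{Ki09}), and Duan \cite{Du25} relates leading terms of $L^2$--torsion to the cut manifold. Our contribution is the way these ideas combine to give Theorem~\ref{main}.

Section~\ref{sec:alg} contains the linear algebra and Section~\ref{sec:top} the topology. Together they form the whole proof. Section~\ref{sec:more}, on which the proof does not depend, treats the other two theorems in the introduction of \cite{Fr07}.

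\section{Reidemeister torsion and orders of vanishing}\label{sec:alg}

\subsection{The Dieudonn\'e determinant}
Over a skew field $E$ the Dieudonn\'e determinant of an invertible matrix lies in the abelianization of $E^\times$. It is multiplicative, and on a block triangular matrix it is the product of the determinants of the diagonal blocks (cf.\ \cite[Section~2.2]{Ro94}). We ignore signs throughout.

Put $R_+=\K_\gamma[t]$ and $R_-=\K_\gamma[t^{-1}]$. If $f\in R$ has lowest exponent $m$ and highest exponent $n$, then its orders of vanishing at $0$ and at $\infty$ are $v_+(f)=m$ and $v_-(f)=-n$. Both extend to homomorphisms $Q^\times\to\Z$, so they can be applied to determinants, and
\[ \deg=-v_+-v_-. \]
We state the results of this section for $R_+$ and $v_+$. Replacing $(t,\gamma)$ by $(t^{-1},\gamma^{-1})$ gives the same results for $R_-$ and $v_-$. For a matrix $P$ over $R_+$ let $P(0)$ be its image under the ring homomorphism $R_+\to\K$, $t\mapsto0$.

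\begin{lemma}\label{lem:det}
Let $P$ be a square matrix over $R_+$. If $P$ is invertible over $Q$, then $v_+(\det P)\geq0$. Moreover $P(0)$ is invertible if and only if $P$ is invertible over $Q$ and $v_+(\det P)=0$.
\end{lemma}

\begin{proof}
By the Euclidean algorithm in $R_+$ we can make $P$ triangular by exchanging rows and adding left $R_+$--multiples of one row to another. This affects neither $\det P$ nor the invertibility of $P$ or of $P(0)$. For a triangular matrix the lemma is clear.
\end{proof}

\subsection{Computation of the torsion}
Let $C$ be an acyclic complex of right $E$--vector spaces with bases $c_i$. Choose families $b_i\subset C_i$ such that $\partial b_i$ is a basis of $\partial C_i$. By definition
\begin{equation}\label{eq:def}
\tau(C)=\prod_i\det[\partial b_{i+1},b_i/c_i]^{(-1)^{i+1}},
\end{equation}
where the columns of $[b/c]$ are the $c$--coordinates of the vectors in $b$. The torsion $\tau(X,\a)$ is that of $C_*(X;Q^d)$ with the basis $\{\ti\s\otimes e_j\}$, where $\ti\s$ runs over one lift of each cell. Up to $\pm\det\a(\pi)$ it depends neither on the lifts nor, for a manifold, on the cell structure \cite{Mi66,Tu01}. In particular its degree is well--defined.

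\begin{lemma}\label{lem:minors}
Let $C=(C_3\to C_2\to C_1\to C_0)$ be a finite--dimensional based complex over $E$ with $\chi(C)=0$. Suppose that the columns of $\partial_1$ indexed by $I\subset c_1$ form an invertible matrix $A_1$, and that the rows of $\partial_3$ indexed by $J\subset c_2$ form an invertible matrix $A_3$. Let $B$ be the matrix $\partial_2$ without the rows $I$ and the columns $J$. Then
\[ H_*(C)=0\iff H_1(C)=0\iff B\text{ is invertible}, \]
and in that case $\tau(C)=(\det A_1)^{-1}\det B\,(\det A_3)^{-1}$.
\end{lemma}

\begin{proof}
Clearly $H_0(C)=H_3(C)=0$. The set $c_2\setminus J$ is a basis of $C_2/\im\partial_3$, and the coordinates outside $I$ form a coordinate system on $\Ker\partial_1$. In these terms $B$ is the matrix of $\partial_2\colon C_2/\im\partial_3\to\Ker\partial_1$. Thus $B$ has kernel $H_2(C)$ and cokernel $H_1(C)$, and it is square because $\chi(C)=0$. This gives the equivalences.

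Now take $b_0=\emptyset$, $b_1=I$, $b_2=c_2\setminus J$ and $b_3=c_3$ in \eqref{eq:def}. The matrices in degrees $0,1,2,3$ are block triangular after reordering, with determinants $\det A_1$, $\det B$, $\det A_3$ and $1$.
\end{proof}

\begin{proposition}\label{prop:nopole}
Let $C=(C_3\to C_2\to C_1\to C_0)$ be a finite based free complex over $R_+$ with $\chi(C)=0$. Put $C_Q=C\otimes_{R_+}Q$ and $C(0)=C/Ct$, and assume that $H_0(C(0))=H_3(C(0))=0$.
\begin{enumerate}
\item $C_Q$ is acyclic if and only if $H_1(C_Q)=0$.
\item If $C_Q$ is acyclic, then $v_+(\tau(C_Q))\geq0$.
\item $C(0)$ is acyclic if and only if $C_Q$ is acyclic and $v_+(\tau(C_Q))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\partial_1(0)$ is surjective and $\partial_3(0)$ is injective, we can choose $I$ and $J$ such that $A_1(0)$ and $A_3(0)$ are invertible over $\K$. By Lemma~\ref{lem:det} the matrices $A_1$ and $A_3$ are invertible over $Q$, and $v_+$ vanishes on their determinants. So Lemma~\ref{lem:minors} applies both to $C_Q$ and to $C(0)$. It gives (1). It also shows that $C_Q$ is acyclic exactly when $B$ is invertible over $Q$, that $C(0)$ is acyclic exactly when $B(0)$ is invertible, and that
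\[ v_+(\tau(C_Q))=v_+(\det B). \]
Now (2) and (3) are Lemma~\ref{lem:det} for $B$.
\end{proof}

\section{3--manifolds}\label{sec:top}

Let $M$, $\phi$ and $\a$ be as in Theorem~\ref{main}. Note that $\chi(M)=\frac12\chi(\partial M)=0$.

\subsection{Cutting along a surface}
Let $S$ be a properly embedded cooriented surface dual to $\phi$, and let $N$ be $M$ cut along $S$. There are two copies of $S$ in $\partial N$. The coorientation points out of $N$ along one of them, $S_+$, and into $N$ along the other, $S_-$. We call $S$ \emph{reduced} if every component of $N$ meets both $S_+$ and $S_-$.

\begin{lemma}\label{lem:reduced}
There is a reduced surface $S$ dual to $\phi$ with $\chi_-(S)=\|\phi\|_T$.
\end{lemma}

\begin{proof}
Among the norm minimizing surfaces take one with the fewest components. It is non--empty since $\phi\neq0$, so each component $N_0$ of $N$ meets $S_+\cup S_-$. If $N_0$ met only one of the two, the components of $S$ adjacent to $N_0$ would together bound $N_0$ modulo $\partial M$. Deleting them would preserve the dual class and would not increase $\chi_-$, a contradiction.
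\end{proof}

Triangulate $M$ with $S$ as a subcomplex. Let $\ti N$ be $\ti M$ cut along the preimage $\ti S$ of $S$. Counting intersections of paths from a base point with $\ti S$ defines a locally constant \emph{height} $h\colon\ti N\to\Z$, which increases by one across $\ti S$. Since $S$ is dual to $\phi$, we have
\[ h(xg)=h(x)+\phi(g)\qquad(g\in\pi), \]
after reversing the coorientation if our conventions require it. For a simplex $\s$ of $N$ with a lift $\ti\s$ consider the $d$--dimensional right $\K$--vector space
\[ V_\s=\ti\s\otimes\K^dt^{-h(\ti\s)}\ \subset\ C_*(\ti N)\otimes_{\Z[\pi]}R^d. \]
It does not depend on the lift, because $\a(g)$ maps $\K^dt^k$ onto $\K^dt^{k+\phi(g)}$. Since $h$ is locally constant, the boundary operator maps $V_\s$ isomorphically to $V_{\s'}$ for each codimension one face $\s'$ of $\s$, after projecting to that face. So these spaces form a local system $V$ on $N$, with chain complex $C_*(N;V)=\bigoplus_\s V_\s$.

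\begin{lemma}\label{lem:03}
If $S$ is reduced, then $H_0(N,S_\pm;V)=H_3(N,S_\pm;V)=0$.
\end{lemma}

\begin{proof}
Each vertex is joined to $S_\pm$ by an edge path, so $H_0$ vanishes. A 3--cycle relative to $S_\pm$ has coefficient zero on any tetrahedron with a face in $S_\mp$. If its coefficient on one tetrahedron is zero, the same holds for every tetrahedron sharing a face with that one. As each component of $N$ meets $S_\mp$, the cycle is zero.
\end{proof}

\subsection{Two bases for the chain complex}

\begin{proposition}\label{prop:surface}
Let $S$ be a reduced surface dual to $\phi$.
\begin{enumerate}
\item $\tau(M,\a)$ is defined if and only if $\Delta_1^\a\ne0$.
\item If $\tau(M,\a)$ is defined, then $\deg\tau(M,\a)\leq-d\chi(S)$.
\item $\tau(M,\a)$ is defined and has degree $-d\chi(S)$ if and only if $H_*(N,S_+;V)$ and $H_*(N,S_-;V)$ both vanish.
\end{enumerate}
\end{proposition}

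\begin{proof}
Regluing gives a chain map $q\colon C_*(N;V)\to C_*(M;R^d)$. Let $C^\pm$ be the $R_\pm$--span of its image. This is a subcomplex.

Fix a lift $\ti\s$ of each simplex $\s$ of $M$. If $\s\not\subset S$, then $\s$ has one copy in $N$, which contributes the elements $\ti\s\otimes e_jt^{-h(\ti\s)}$, $j=1,\dots,d$. If $\s\subset S$, then it has two copies $\s_\pm\subset S_\pm$. The corresponding copies of $\ti\s$ have heights $k$ and $k+1$ for some $k$, so
\[ \s_+\text{ contributes }\ti\s\otimes e_jt^{-k},\qquad \s_-\text{ contributes }\ti\s\otimes e_jt^{-k-1}. \]
Let $c^\pm$ be the set of elements contributed by the simplices of $N$ outside $S_\pm$. These simplices correspond bijectively to those of $M$, so $c^\pm$ is the standard basis of $C_*(M;Q^d)$ rescaled by powers of $t$. The elements contributed by $S_\pm$ are $t^{\pm1}$--multiples of elements of $c^\pm$. Hence $c^\pm$ is an $R_\pm$--basis of $C^\pm$, and $q$ induces isomorphisms of complexes
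\[ C^+/C^+t\cong C_*(N,S_+;V),\qquad C^-/C^-t^{-1}\cong C_*(N,S_-;V). \]
By Lemma~\ref{lem:03} we can apply Proposition~\ref{prop:nopole} to both $C^+$ and $C^-$. Its first part gives (1).

Suppose that $C_*(M;Q^d)$ is acyclic, and let $\tau^\pm$ be its torsion in the basis $c^\pm$. By \eqref{eq:def}, multiplying a basis vector of dimension $i$ by $t$ multiplies the torsion by $t^{(-1)^i}$. So $\deg\tau(M,\a)=\deg\tau^+$. We pass from $c^+$ to $c^-$ by multiplying $d$ basis vectors by $t$ for each simplex of $S$, and therefore $\tau^-=\tau^+\,t^{d\chi(S)}$. Thus $v_-(\tau^+)=v_-(\tau^-)+d\chi(S)$, and $\deg=-v_+-v_-$ yields
\begin{equation}\label{eq:key}
\deg\tau(M,\a)=-d\chi(S)-v_+(\tau^+)-v_-(\tau^-).
\end{equation}
Now (2) and (3) follow from parts (2) and (3) of Proposition~\ref{prop:nopole}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $S$ as in Lemma~\ref{lem:reduced}. Proposition~\ref{prop:surface} gives the first assertion and, when the torsion is defined,
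\[ \tfrac1d\deg\tau(M,\a)\leq-\chi(S)\leq\chi_-(S)=\|\phi\|_T. \]

If $(M,\phi)$ fibers, let $S$ be a fiber instead. Then $N=S\times[0,1]$, so $S$ is reduced and $H_*(N,S_\pm;V)=0$. Hence $\tau(M,\a)$ is defined and has degree $-d\chi(S)$. The monodromy permutes the components of $S$ transitively, so they are homeomorphic and $\chi_-(S)=\max\{0,-\chi(S)\}$. With the inequality just proved we obtain
\[ \|\phi\|_T\leq\chi_-(S)=\max\{0,\tfrac1d\deg\tau(M,\a)\}\leq\|\phi\|_T. \]
This completes the proof. \qed

\section{The product formula and monotonicity}\label{sec:more}

\subsection{Torsion and Alexander polynomials}
The following is \cite[Theorem~1.1]{Fr07}. The proof works for any choice of the $p_{ij}$, so the indeterminacy of $\Delta_i^\a$ does not have to be studied first.

\begin{theorem}\label{thm:prod}
Let $X$ be a finite connected $n$--dimensional CW--complex and let $\a\colon\pi_1(X)\to\GL(R,d)$ satisfy $H_*(X;Q^d)=0$. Then all $\Delta^\a_i$ are non--zero, and $\tau(X,\a)=\prod_{i=0}^{n-1}(\Delta_i^\a)^{(-1)^{i+1}}$ up to a factor $kt^e$ with $k\in\K^\times$ and $e\in\Z$.
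\end{theorem}

\begin{proof}
Put $C=C_*(X;R^d)$. All $H_i(C)$ are torsion modules, so all $p_{ij}$ are non--zero, and $H_n(C)\subset C_n$ vanishes. For $i<n$ place the complex $R\xrightarrow{p_{ij}}R$ in dimensions $i+1$ and $i$, and let $D$ be the direct sum of these complexes. Its torsion over $Q$ is the stated product. Choose cycles $z_{ij}$ representing the generators of the summands $R/p_{ij}R$, and chains $y_{ij}$ with $\partial y_{ij}=z_{ij}p_{ij}$. They define a chain map $D\to C$ which is an isomorphism on homology.

The mapping cone has torsion $\tau(C\otimes Q)\tau(D\otimes Q)^{-1}$, by multiplicativity \cite[Theorem~3.1]{Mi66}. It is acyclic over the principal ideal domain $R$, so all the matrices in \eqref{eq:def} can be chosen invertible over $R$. The Euclidean algorithm makes such a matrix triangular with units on the diagonal, and the units of $R$ are the elements $kt^e$.
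\end{proof}

\subsection{Comparing representations}
Let $\F$ be a commutative field and $\rho\colon\pi\to\GL(\F,d)$ a representation. Let $\pi\to G\to H\to\Z$ be epimorphisms with composite $\phi$, where $G$ and $H$ are locally indicable and amenable. Write $G'$ and $H'$ for the kernels of the maps to $\Z$. The group rings of all four groups are Ore domains (cf.\ \cite[Section~5.1]{Fr07}), and we denote the quotient skew field of $\F[G']$ by $\K(G')$.

Choose $t\in G$ mapping to $1\in\Z$. Then $\F[G]=\F[G']_\gamma[t^{\pm1}]$, and multiplying $\rho(g)$ by the image of $g$ in $G$ defines a $\phi$--compatible representation $\a_G$ over $\K(G')_\gamma[t^{\pm1}]$. We define $\a_H$ in the same way, using the image of $t$. The following is \cite[Theorem~1.3]{Fr07}, which extends results of \cite{Co04,Ha06}.

\begin{theorem}\label{thm:mono}
Let $M$ be a 3--manifold with empty or toroidal boundary, or a finite connected 2--complex with $\chi(M)=0$. If $\tau(M,\a_H)$ is defined, then so is $\tau(M,\a_G)$, and $\deg\tau(M,\a_G)\geq\deg\tau(M,\a_H)$.
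\end{theorem}

As in \cite{Fr07}, we use a theorem of Howie and Schneebeli \cite{HS83}: if $L$ is locally indicable, then a map of free $\F[L]$--modules is injective provided that it becomes injective after applying $\otimes_{\F[L]}\F$. Let a bar denote the map $\F[G]\to\F[H]$. For any matrix $T$ over $\F[G']$ we obtain
\begin{equation}\label{eq:rank}
\rank_{\K(G')}T\geq\rank_{\K(H')}\ol T.
\end{equation}
Indeed, take $L=\Ker(G'\to H')$. A set of columns which is independent over $\K(H')$ is then independent over $\F[G']$, and hence over $\K(G')$ by clearing denominators.

The next lemma uses the classical device of reading an order of vanishing from the ranks of truncations (cf.\ \cite{Ok23} for skew fields).

\begin{lemma}\label{lem:mono}
Let $P$ be an $r\times r$--matrix over $\F[G]$. If $\ol P$ is invertible over the quotient skew field, then so is $P$, and $v_\pm(\det P)\leq v_\pm(\det\ol P)$.
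\end{lemma}

\begin{proof}
By symmetry we consider only $v_+$. After multiplying by a power of $t$ we may assume that no negative exponents occur in $P$. Take $\K=\K(G')$. The action of $P$ on $(R_+/t^nR_+)^r$ is given, in the basis $e_it^j$, by a matrix $P_n$ over $\F[G']$. Diagonalize $P$ by row and column operations over $R_+$, with diagonal entries $p_1,\dots,p_r$. Then the cokernel of $P_n$ has dimension $\sum_j\min\{n,v_+(p_j)\}$, where $v_+(0)=\infty$. The same description applies to $\ol P$. So \eqref{eq:rank} for $P_n$ gives
\[ \sum_j\min\{n,v_+(p_j)\}\leq v_+(\det\ol P) \]
for all $n$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $M$ be a 3--manifold and choose a reduced surface dual to $\phi$. In the bases $c^\pm$ the boundary matrices for $\a_G$ have entries in $\F[G]$, and they map to those for $\a_H$. For each sign choose $I$ and $J$ as in the proof of Proposition~\ref{prop:nopole} for $\a_H$. By \eqref{eq:rank} the same choice works for $\a_G$. Applying Lemma~\ref{lem:mono} to $B$ shows that $\tau(M,\a_G)$ is defined and that $v_\pm(\tau^\pm)$ for $\a_G$ is at most $v_\pm(\tau^\pm)$ for $\a_H$. The theorem follows from \eqref{eq:key}.

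Let $M$ be a 2--complex. By Theorem~\ref{thm:prod} the degrees are homotopy invariant, so we may assume that $M$ has one vertex. Some edge represents an element $g$ with $\phi(g)>0$. For $\a=\a_G$ and $\a=\a_H$ take $A_1=\a(g)-1$. Lemma~\ref{lem:det}, applied to $A_1$ at $0$ and to $A_1t^{-\phi(g)}$ at $\infty$, shows that $A_1$ is invertible and that $\deg\det A_1=d\phi(g)$. By Lemma~\ref{lem:minors} with $C_3=0$, the torsion is defined exactly when $B$ is invertible, and its degree is then $\deg\det B-d\phi(g)$. Again Lemma~\ref{lem:mono} applied to $B$ finishes the proof.
\end{proof}

\end{document}
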